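\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The tangent groupoid of a singular manifold]{THE DIFFERENTIABLE TANGENT GROUPOID OF A SINGULAR CARNOT--CARATH\'EODORY MANIFOLD}
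\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Carnot--Carath\'eodory manifold is known to have a differentiable tangent groupoid when it is equiregular, and a topological one in general. We construct a tangent groupoid which is a Hausdorff Lie groupoid over a manifold with corners for every real analytic structure, whatever its singularities, and for every smooth structure outside a set of infinite codimension. Some exception is unavoidable: we give a smooth bracket generating plane field on $\R^3$ with no such groupoid. Among Denjoy--Carleman classes, existence holds for all structures exactly when the class is quasianalytic.
\end{abstract}

\maketitle

\section{Introduction}

The tangent groupoid of Connes~\cite[Sect.~II.5]{Co} deforms $M\times M$ smoothly into $TM$. Bella\"iche~\cite[p.~74]{Be} conjectured that it has a counterpart in Carnot--Carath\'eodory geometry. Ponge~\cite{Po} built one for Heisenberg manifolds and proved that it is a differentiable groupoid with boundary. His theorem was extended to all equiregular structures by Choi--Ponge~\cite{CP} and van Erp--Yuncken~\cite{EY} (see also~\cite{HH}). He also suggested that every Carnot--Carath\'eodory manifold, equiregular or not, should have a tangent groupoid. This paper is concerned with the differentiability of such a groupoid at singular points.

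The best result so far is due to Mohsen~\cite{Mo1,Mo2}. For an arbitrary H\"ormander system he completes $M\times M\times(0,\infty)$ to a locally compact groupoid, which is the basis of the calculus of~\cite{AMY}. It is a continuous family groupoid: its fibers are manifolds, but its unit space is the closure of a graph in a Grassmann bundle, and is singular in general. The same difficulty is met by the Nash blow-up of any singular foliation~\cite{Lo}.

We look for a Hausdorff Lie groupoid which completes $M\times M\times(0,\infty)$, whose units form a manifold with corners $B$ proper over $M\times[0,\infty)$, and whose Lie algebroid is spanned by the rescaled vector fields. We call it a \emph{differentiable tangent groupoid} (Definition~\ref{def:tangent}). Properness guarantees that no tangent cone is left out. One can take $B=M\times[0,\infty)$ only in the equiregular case, and one then recovers the groupoids of~\cite{Po,CP,EY}. Our results are the following.\smallskip

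(a) Every real analytic Carnot--Carath\'eodory manifold has a canonical differentiable tangent groupoid (Theorem~\ref{thm:analytic}).\smallskip

(b) The smooth structures that have none form a set of infinite codimension. In particular, every member of a generic family with finitely many parameters has one (Theorem~\ref{thm:generic}).\smallskip

(c) There is a smooth bracket generating plane field on $\R^3$ that has none (Theorem~\ref{thm:counter}).\smallskip

(d) All structures in a Denjoy--Carleman class closed under differentiation have one if, and only if, the class is quasianalytic (Theorem~\ref{thm:DC}).\smallskip

The construction has two steps. The first one reduces the problem to the unit space. We show that if the rescaled vector fields, and the linear relations between them, extend smoothly to $B$, then $B$ carries exactly one differentiable tangent groupoid. The description of the boundary by cosets and the use of exponential coordinates are taken from Mohsen~\cite{Mo2}, who builds on~\cite{AS,De}. Debord's theorem~\cite{De} integrates Lie algebroids of this type, but does not give a Hausdorff groupoid, so we construct the charts directly.

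The second step is to find $B$. We principalize the ideal generated by the terms of the Nagel--Stein--Wainger polynomial~\cite{NSW}. This ideal is invariant under the rescaled vector fields, so they lift to the functorial principalization of Bierstone--Milman~\cite{BM2,BM4}. Smooth ideals have no principalization in general. To prove (b) we therefore principalize universal ideals on jet spaces and pull the result back by transversality. An induction on the order of the jets, in the spirit of Tougeron~\cite{To}, then raises the codimension of the exceptional set without bound. We mention that subanalytic geometry was applied to singular sub-Riemannian manifolds in~\cite{CHT}, in order to obtain Weyl laws.

The paper is organized as follows. Section~\ref{sec:cones} describes the tangent cones and defines the admissible unit spaces, which we call resolutions. Section~\ref{sec:groupoid} constructs the groupoid of a resolution. Section~\ref{sec:existence} proves (a) and (b), and Section~\ref{sec:obstruction} proves (c) and (d).

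\section{The tangent cones of a Carnot--Carath\'eodory manifold}\label{sec:cones}

In this section we fix our setting, establish two facts about the flows of the rescaled vector fields, and introduce resolutions. Throughout, $M$ is a connected manifold of dimension $n\geq1$. Manifolds are Hausdorff and second countable.

\subsection{Carnot--Carath\'eodory manifolds}
Let $E=E_1\oplus\dots\oplus E_N$ be a graded vector bundle over $M$ and let $\xi:E\to TM$ be a bundle map. We give weight $j$ to the vector fields $\xi(e)$, where $e$ is a section of $E_j$, and we add weights when taking brackets. Let $\cF^k$ be the $C^\infty(M)$-module generated by the iterated brackets of weight $\leq k$, and let $\cF^k_x\subset T_xM$ be its space of values at $x$.

\begin{definition}
1) The map $\xi$ is a Carnot--Carath\'eodory structure (of depth $\leq N$) if $\cF^N_x=T_xM$ for all $x$.\smallskip

2) It is equiregular if each $\dim\cF^k_x$ is independent of $x$.
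\end{definition}

A Heisenberg manifold $(M,H)$ corresponds to $E_1=H$ and $E_2=TM$. A bracket generating distribution $H$ corresponds to $E=E_1=H$, and a H\"ormander system to a trivial bundle $E=E_1$. Every finitely generated singular Lie filtration in the sense of~\cite{AMY} also arises in this way.

Choose homogeneous sections $e_1,\dots,e_m$ generating $E$ and set $X_i=\xi(e_i)$. Let $\fg=\fg_1\oplus\dots\oplus\fg_N$ be the free graded Lie algebra on the $e_i$, divided by its part of degree $>N$. We write $G$ for $\fg$ equipped with the Campbell--Hausdorff product $v\cdot w$, and $\delta_t$ for the dilations of $\fg$. Let $\natural$ be the linear map that sends a bracket of the $e_i$ of degree $\leq N$ to the same bracket of the $X_i$. On $M\times\R$ we consider the vector fields
\begin{equation}
\rho(v)=\natural(\delta_tv),\qquad v\in\fg .
\end{equation}
They are tangent to the slices $M\times\{t\}$ and vanish at $t=0$. They generate the same $C^\infty(M\times\R)$-module as the fields $t^kV$, $V\in\cF^k$. For $z=(x,t)$ we denote by $\rho_z:\fg\to T_xM$ the evaluation map, which is onto when $t\neq0$.

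There is a smooth family of bilinear maps $c_z:\fg\times\fg\to\fg$ such that
\begin{equation}\label{eq:bracket}
[\rho(v),\rho(w)](z)=\rho_z\big(c_z(v,w)\big),\qquad c_{(x,0)}(v,w)=[v,w].
\end{equation}
Indeed, let $(u_i)$ be a homogeneous basis of $\fg$, with degrees $d_i$. If $d_i+d_j\leq N$ we take $c(u_i,u_j)=[u_i,u_j]$. Otherwise we write $[\natural u_i,\natural u_j]=\sum_lf_l\,\natural u_l$ with smooth $f_l$, and take $c(u_i,u_j)=\sum_lt^{d_i+d_j-d_l}f_lu_l$.

\subsection{The approximate group law}
Let $\phi_v$ be the time-one flow of $\rho(v)$. The point $\phi_v(z)$ is defined for $(z,v)$ in a neighborhood of $\{t=0\}$. The next lemma is a form of the Rothschild--Stein lifting~\cite{RS} (compare~\cite[Appendix~A]{AMY}).

\begin{lemma}\label{lem:law}
There are $T_{z,v},U_{z,v}\in GL(\fg)$ and $\mu_z(v,w)\in\fg$, defined and smooth on neighborhoods of $\{t=0\}$ in the spaces of variables $(z,v)$ and $(z,v,w)$, such that
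\begin{gather}
\partial_v\phi_v(z)=\rho_{\phi_v(z)}\circ T_{z,v},\qquad d\phi_v\circ\rho_z=\rho_{\phi_v(z)}\circ U_{z,v},\label{eq:TU}\\
\phi_w(\phi_v(z))=\phi_{\mu_z(v,w)}(z).\label{eq:mu}
\end{gather}
At $t=0$ we have $T_{z,v}=\int_0^1e^{-\tau\ad v}d\tau$, $U_{z,v}=e^{-\ad v}$ and $\mu_z(v,w)=v\cdot w$.
\end{lemma}

\begin{proof}
Put $z_\tau=\phi_{\tau v}(z)$ and let $y(\tau)\in\fg$ solve $\dot y+c_{z_\tau}(v,y)=w$. By~\eqref{eq:bracket}, in local coordinates $\eta(\tau)=\rho_{z_\tau}(y(\tau))$ solves the variational equation
\[
\dot\eta=D\rho(v)\,\eta+\rho(w).
\]
Let $T_{z,v}w$ be the value $y(1)$ when $y(0)=0$, and let $U_{z,v}u$ be the value $y(1)$ when $w=0$ and $y(0)=u$. This gives~\eqref{eq:TU} and the stated values at $t=0$. These values are unipotent, so $T$ and $U$ are invertible near $\{t=0\}$.

For fixed $z$, the map $v\mapsto\phi_v(z)$ sends the vector field $\hat w(v)=T_{z,v}^{-1}w$ on $\fg$ to $\rho(w)$. At $t=0$ the map $T_{z,v}$ is the left-trivialized differential of the exponential map of $G$. Thus $\hat w$ is then left-invariant, and its time-one flow is $v\mapsto v\cdot w$. The time-one flow $\mu_z(v,w)$ of $\hat w$ from $v$ is therefore defined near $\{t=0\}$, and it satisfies~\eqref{eq:mu}.
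\end{proof}

We also need an elementary case of the period bounding lemma (cf.~\cite{De,Mo2}).

\begin{lemma}\label{lem:period}
Let $x_0\in M$ and let $v$ range over a bounded subset of $\fg$. For $z$ close enough to $(x_0,0)$, we have $\phi_v(z)=z$ if, and only if, $\rho_z(v)=0$.
\end{lemma}

\begin{proof}
The trajectory $x(\tau)$, $0\leq\tau\leq1$, stays in a fixed coordinate ball, on which $\|D\rho(v)\|\leq\epsilon$ with $\epsilon=O(|t|)$. As $\ddot x=D\rho(v)\dot x$, Gronwall's lemma gives $|\dot x(\tau)-\dot x(0)|\leq(e^\epsilon-1)|\dot x(0)|$. Hence $|x(1)-x(0)|\geq(2-e^\epsilon)|\rho_z(v)|$, and the lemma follows.
\end{proof}

\subsection{Resolutions}
For $t>0$ the space $\fh_z=\ker\rho_z$ has codimension $n$ in $\fg$. The map $z\mapsto\fh_z$ into the Grassmannian is the one used by Mohsen~\cite{Mo2}.

\begin{definition}\label{def:resolution}
A resolution of $(M,\xi)$ is a manifold with corners $B$, with a proper smooth map $\beta:B\to M\times[0,\infty)$, such that:\smallskip

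(i) $\beta$ sends $\partial B$ into $\{t=0\}$ and identifies the interior $B^\circ$ diffeomorphically with $M\times(0,\infty)$;\smallskip

(ii) each $\rho(v)$ extends from $B^\circ$ to a smooth vector field on $B$;\smallskip

(iii) $z\mapsto\fh_z$ extends to a smooth map $b\mapsto\fh_b$ from $B$ to the Grassmannian.
\end{definition}

Let $\cI$ be the sheaf of ideals on $M\times\R$ generated in local coordinates by
\begin{equation}\label{eq:ideal}
t^{k_1+\dots+k_n}\det(V_1,\dots,V_n),\qquad V_i\in\cF^{k_i}.
\end{equation}
It is also generated by the $n\times n$ minors of $\rho_z$, which are the Pl\"ucker coordinates of the annihilator of $\fh_z$. Suppose that $\beta^*\cI$ is locally generated by one function. Dividing the minors by this function gives smooth functions with no common zero, so (iii) holds.

Let $B$ be a resolution. The extended fields $\rho(v)$ are tangent to the boundary hypersurfaces. Otherwise an integral curve would join $\partial B$ to $B^\circ$, although $t\circ\beta$ is constant along it. They therefore have flows, still denoted by $\phi_v$. By properness, $\phi_v(b)$ is defined whenever $\phi_v(\beta(b))$ is.

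\begin{lemma}\label{lem:action}
The formula $b\cdot v=\phi_v(b)$ defines a right action of $G$ on $\partial B$. For $b\in\partial B$ the space $\fh_b$ is a Lie subalgebra. The corresponding subgroup $H_b\subset G$ fixes $b$, and $H_{b\cdot v}=v^{-1}H_bv$.
\end{lemma}

\begin{proof}
By density, \eqref{eq:mu} holds on $B$ with $\mu_{\beta(b)}$ in place of $\mu_z$. This gives the action. On $B^\circ$ we have $\fh_{\phi_v(z)}=U_{z,v}\fh_z$ by~\eqref{eq:TU}. In the limit, $\fh_{b\cdot v}=e^{-\ad v}\fh_b$ for $b\in\partial B$.

Any $u\in\fh_b$ extends to a local section $u(\cdot)$ of the vector bundle $\fh$ over $B$. The value of $\rho(u(b'))$ at $b'$ is zero for $b'\in B^\circ$, and hence for $b'=b$. Thus $b\cdot\tau u=b$ for all $\tau$. It follows that $e^{-\tau\ad u}\fh_b=\fh_b$, so $\fh_b$ is a subalgebra.
\end{proof}

As a set, $H_b=\fh_b$. Since $\beta$ is proper, the spaces $\fh_b$ with $\beta(b)=(x,0)$ are exactly the limits of $\fh_z$ as $z\to(x,0)$. When $E=E_1$, Mohsen~\cite[Thm.~A]{Mo2} showed that the homogeneous spaces $H_b\backslash G$ are all the Gromov--Hausdorff limits of $(M,t_j^{-1}d,x_j)$ with $x_j\to x$ and $t_j\to0$, where $d$ is the Carnot--Carath\'eodory distance.

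\begin{proposition}\label{prop:equiregular}
The manifold $M\times[0,\infty)$ is a resolution if, and only if, $\xi$ is equiregular. In this case $\cI$ is generated by a power of $t$.
\end{proposition}

\begin{proof}
If $\xi$ is equiregular, a local frame adapted to the flag $(\cF^k_x)$ shows that $\cI=(t^q)$, where $q=\sum k\dim(\cF^k_x/\cF^{k-1}_x)$. Hence (iii) holds.

Conversely, as $t\to0$ with $x$ fixed, $\fh_{(x,t)}=\delta_t^{-1}\fh_{(x,1)}$ tends to the graded space
$\bigoplus_k\{v\in\fg_k:\natural v(x)\in\cF^{k-1}_x\}$.
If this limit is continuous in $x$, then the dimensions of its homogeneous parts are upper semicontinuous and have constant sum, so they are constant. Their codimensions in $\fg_k$ are the numbers $\dim(\cF^k_x/\cF^{k-1}_x)$.
\end{proof}

\section{The tangent groupoid of a resolution}\label{sec:groupoid}

In this section we define differentiable tangent groupoids and show that they correspond exactly to resolutions.

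\subsection{Differentiable groupoids}
By a \emph{differentiable groupoid} we mean a groupoid $\cG\rightrightarrows B$, where $\cG$ and $B$ are (Hausdorff) manifolds with corners, the range and source maps $r,s$ are locally projections $U\times\R^n\to U$, and the unit map, the inversion and the product are smooth. Its Lie algebroid is $A\cG=\ker dr|_B$, with anchor $ds$.

An example is $M\times M\times(0,\infty)$, with $r(p,q,t)=(p,t)$, $s(p,q,t)=(q,t)$ and $(p,q,t)(q,q',t)=(p,q',t)$. Its Lie algebroid is $TM\times(0,\infty)$.

\begin{definition}\label{def:tangent}
A differentiable tangent groupoid of $(M,\xi)$ is a differentiable groupoid $\cG\rightrightarrows B$ with connected $r$-fibers, together with a proper smooth map $\beta:B\to M\times[0,\infty)$, such that:\smallskip

(i) $\beta$ satisfies Definition~\ref{def:resolution}(i), and $(r,s)$ identifies the restriction of $\cG$ to $B^\circ$ with $M\times M\times(0,\infty)$;\smallskip

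(ii) the sections $t^kV$, $V\in\cF^k$, of $A\cG|_{B^\circ}$ extend smoothly to $B$ and span $A\cG$ at every point.
\end{definition}

This definition involves only the filtration $(\cF^k)$. Condition (ii) says that $\rho$ extends to a surjective bundle map $B\times\fg\to A\cG$. Taking its kernel, and composing it with the anchor, we see that \emph{the unit space of a differentiable tangent groupoid is a resolution}.

\subsection{The construction}
Conversely, let $B$ be a resolution. We set
\begin{equation}\label{eq:groupoid}
\cG_B=\{(b,H_bv):b\in\partial B,\ v\in G\}\ \sqcup\ \big(M\times M\times(0,\infty)\big).
\end{equation}
On the first piece we put
\[
r(b,H_bv)=b,\qquad s(b,H_bv)=b\cdot v,\qquad (b,H_bv)(b\cdot v,H_{b\cdot v}w)=(b,H_b\,v\cdot w).
\]
By Lemma~\ref{lem:action} these maps are well defined and make $\cG_B$ a groupoid over $B$.

Let $\cW\subset B\times\fg$ be an open neighborhood of $\partial B\times\fg$ on which $\phi_v(b)$ and $T_{\beta(b),v}$ are defined. We define $\Exp:\cW\to\cG_B$ by
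\[
\Exp(b,v)=\begin{cases}(b,H_bv)&\text{if }b\in\partial B,\\ (p,q,t)&\text{if }b=(p,t)\in B^\circ\text{ and }\phi_v(b)=(q,t).\end{cases}
\]
Then $r\Exp(b,v)=b$ and $s\Exp(b,v)=\phi_v(b)$. For $b$ near $\partial B$ we have
\begin{equation}\label{eq:exp}
\begin{gathered}
\Exp(b,v)\Exp(\phi_v(b),w)=\Exp(b,\mu_{\beta(b)}(v,w)),\\
\Exp(b,v)^{-1}=\Exp(\phi_v(b),-v).
\end{gathered}
\end{equation}
Let $a_b:\fg\to\fg/\fh_b$ be the quotient map of vector spaces. The spaces $\fg/\fh_b$ form a smooth vector bundle of rank $n$ over $B$. The following lemma will give both the smoothness and the Hausdorff property.

\begin{lemma}\label{lem:key}
Let $b_0\in\partial B$ and $v_0,v_0'\in\fg$. There is a smooth $\R^n$-valued map $F$, defined near $(b_0,v_0,v_0')$, such that $\partial_{v'}F$ is onto and
\[
\Exp(b,v)=\Exp(b,v')\iff F(b,v,v')=0 .
\]
\end{lemma}

\begin{proof}
The map $w\mapsto\mu_{\beta(b_0)}(v_0,w)=v_0\cdot w$ is a diffeomorphism. Near $(b_0,v_0,v_0')$ we can therefore solve $\mu_{\beta(b)}(v,\nu)=v'$ by a smooth function $\nu(b,v,v')$, which is a local diffeomorphism in $v'$. In a local trivialization of $\fg/\fh$ near $b_0\cdot v_0$ we set
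\[
F(b,v,v')=a_{\phi_v(b)}\big(\nu(b,v,v')\big).
\]
Then $\partial_{v'}F$ is onto.

If $b\in\partial B$, then $\nu=v^{-1}\cdot v'$. We have $H_bv=H_bv'$ exactly when $\nu$ belongs to $v^{-1}H_bv=H_{b\cdot v}$, that is, when $F=0$.

If $b\in B^\circ$, then $\phi_{v'}(b)=\phi_\nu(\phi_v(b))$. Here $\nu$ is bounded and $\phi_v(b)$, seen in $M\times\R$, is close to $\beta(b_0)$. By Lemma~\ref{lem:period}, after shrinking the neighborhood, $\phi_{v'}(b)=\phi_v(b)$ exactly when $\rho_{\phi_v(b)}(\nu)=0$. This again means $F=0$.
\end{proof}

Let $\Pi\subset\fg$ be an affine subspace of dimension $n$. We call an open subset $O$ of $(B\times\Pi)\cap\cW$ a \emph{slice} if $\Exp$ is injective on $O$ and, for all $(b,v)\in O$, the map $a_{\phi_v(b)}\circ T_{\beta(b),v}$ is injective on the direction of $\Pi$. The latter condition is open. For $b\in B^\circ$ it says, by~\eqref{eq:TU}, that $\Exp|_O$ is a local diffeomorphism at $(b,v)$. For $b\in\partial B$ it says that $\Pi$ is transverse at $v$ to the coset $H_bv=vH_{b\cdot v}$.

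\begin{lemma}\label{lem:slices}
1) Every point $(b_0,v_0)\in\partial B\times\fg$ lies in a slice.\smallskip

2) Let $O$ be a slice. Then $\Exp^{-1}(\Exp O)$ is open in $\cW$, and $(\Exp|_O)^{-1}\circ\Exp$ is smooth on it.
\end{lemma}

\begin{proof}
1) Choose $\Pi$ through $v_0$, transverse to $H_{b_0}v_0$, and apply Lemma~\ref{lem:key} with $v_0'=v_0$. The kernel of $\partial_{v'}F$ at $(b_0,v_0,v_0)$ is the tangent space of $H_{b_0}v_0$. By the implicit function theorem, for $(b,v)$ near $(b_0,v_0)$ the equation $F(b,v,v')=0$ has exactly one solution $v'\in\Pi$ near $v_0$. If $v\in\Pi$, this solution is $v$. Thus $\Exp$ is injective near $(b_0,v_0)$ in $B\times\Pi$.

2) The assertion is clear over $B^\circ$. Let $\Exp(b_0,v_0)=\Exp(b_0,v_0')$, with $b_0\in\partial B$ and $(b_0,v_0')\in O$. Then $\Pi$ is transverse at $v_0'$ to $H_{b_0}v_0$. So the equation $F(b,v,v')=0$ has a smooth solution $v'(b,v)\in\Pi$ with $v'(b_0,v_0)=v_0'$. Near $(b_0,v_0)$ the map in question is $(b,v)\mapsto(b,v'(b,v))$.
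\end{proof}

By Lemma~\ref{lem:slices}, the maps $\Exp|_O$ and the charts of $M\times M\times(0,\infty)$ form a smooth atlas on $\cG_B$, for which $\Exp$ is smooth. The open sets $\Exp^{-1}(\Exp O)$ cover $\partial B\times\fg$, and countably many of them suffice. Hence $\cG_B$ is second countable.

In a slice, $r$ is the projection $(b,v)\mapsto b$. In particular $r$ is continuous, so in proving that $\cG_B$ is Hausdorff we need only consider two distinct points $\Exp(b_0,v_0)$ and $\Exp(b_0,v_0')$ with $b_0\in\partial B$. The function $F$ of Lemma~\ref{lem:key} does not vanish near $(b_0,v_0,v_0')$. Therefore, small slices through $(b_0,v_0)$ and $(b_0,v_0')$ have disjoint images.

The unit map is $b\mapsto\Exp(b,0)$ near $\partial B$, so it is smooth. The inversion is smooth by~\eqref{eq:exp}. Being an involution it is a diffeomorphism, so $s$ is locally a projection as well. Near a composable pair on the boundary, two slices give coordinates $(b,v,w)$ on the set of composable pairs, and~\eqref{eq:exp} shows that the product is smooth.

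Finally, the $r$-fibers are the connected manifolds $M$ and $H_b\backslash G$. The section $b\mapsto\frac{d}{d\tau}\Exp(b,\tau v)|_{\tau=0}$ of $A\cG_B$ extends $\rho(v)$. These sections span $A\cG_B$ at $b\in\partial B$, because $G\to H_b\backslash G$ is a submersion. We have thus obtained:

\begin{theorem}\label{thm:groupoid}
For every resolution $B$, the groupoid $\cG_B$ is a differentiable tangent groupoid. Hence $(M,\xi)$ has a differentiable tangent groupoid if, and only if, it has a resolution.
\end{theorem}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Let $\cG'$ be a differentiable tangent groupoid with unit space $(B,\beta)$. Then the identity of $M\times M\times(0,\infty)$ extends to an isomorphism of differentiable groupoids $\cG_B\to\cG'$.
\end{proposition}

\begin{proof}
The section $\rho(v)$ of $A\cG'$ defines a left-invariant vector field on $\cG'$. Its flow from a unit $b$ exists as long as that of its anchor does. Its value at time one defines a smooth map $\Exp':\cW\to\cG'$, equal to $\Exp$ over $B^\circ$. The maps $\Exp'\circ(\Exp|_O)^{-1}$ are the identity on the interior, which is dense. As $\cG'$ is Hausdorff, they glue to a smooth groupoid morphism $\Psi:\cG_B\to\cG'$ over the identity of $B$.

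The induced map of Lie algebroids is onto, hence bijective. By left translation, $\Psi$ is a local diffeomorphism. If two distinct points had the same image, they would have disjoint neighborhoods with the same image, which contradicts injectivity on the interior. So $\Psi$ is injective. Its image is an open subgroupoid containing the units. Since the $r$-fibers of $\cG'$ are connected, $\Psi$ is onto.
\end{proof}

\begin{remark}
The groupoids of~\cite{Po,CP,EY}, restricted to $t\geq0$, satisfy Definition~\ref{def:tangent} with $B=M\times[0,\infty)$. They therefore coincide with $\cG_B$. In this case $G$ acts trivially on $\partial B$, the subgroups $H_b$ are normal, and the boundary of $\cG_B$ is the bundle of tangent groups. In general $\cG_B$ is, as a set, the fiber product of Mohsen's groupoid with $B$.
\end{remark}

\begin{remark}\label{rem:zoom}
For the resolutions built below, $t\partial_t$ also extends smoothly to $B$. It is tangent to the boundary, by the argument used for $\rho(v)$, and complete, by properness. So it generates an action $b\mapsto\lambda b$ of $(0,\infty)$. The formula $\Exp(b,v)\mapsto\Exp(\lambda b,\delta_\lambda^{-1}v)$ then extends the dilations $(p,q,t)\mapsto(p,q,\lambda t)$ to a smooth action by automorphisms of $\cG_B$.
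\end{remark}

\section{The tangent groupoid of an analytic or generic structure}\label{sec:existence}

In this section we construct resolutions by principalizing the ideal $\cI$, first for analytic structures and then for smooth ones.

\subsection{Monomializations}
It is convenient to work first without corners.

\begin{definition}\label{def:mono}
A monomialization of $(M,\xi)$ is a proper smooth map $\pi:\wt M\to M\times\R$ from a manifold without boundary, which is a diffeomorphism over $\{t\neq0\}$, and such that:\smallskip

(i) near each point of $\wt M$ there are coordinates in which $t\circ\pi$ is a monomial times a nonvanishing function and $\pi^*\cI$ is generated by a monomial;\smallskip

(ii) the vector fields $t\partial_t$ and $t^kV$, $V\in\cF^k$, lift smoothly to $\wt M$.
\end{definition}

These conditions are local over $M$ and do not involve generators of $E$. We may therefore check them using local frames of $E$ to define $\fg$ and $\rho$.

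\begin{lemma}\label{lem:cut}
A monomialization determines a resolution.
\end{lemma}

\begin{proof}
In a coordinate cube as in (i), the set $\{t\circ\pi>0\}$ is a finite union of open orthants, defined by the signs of the variables occurring in $t\circ\pi$. Let $B$ be the set of pairs formed by a point $y\in\wt M$ and a germ at $y$ of a local connected component of $\{t\circ\pi>0\}$ adherent to $y$. The closed orthants are charts which make $B$ a manifold with corners, with interior $\{t\circ\pi>0\}$. Over each cube, $B\to\wt M$ is a finite disjoint union of inclusions of closed orthants. So this map is proper, and smooth vector fields pull back to $B$. Its composition $\beta$ with $\pi$ satisfies (i) and (ii) of Definition~\ref{def:resolution}. It satisfies (iii) because $\beta^*\cI$ is locally principal.
\end{proof}

We use functorial principalization in the following form. See~\cite[Thm.~1.10 and \S13]{BM2} and~\cite[Thm.~1.3]{BM4}, and also~\cite{Wl}.

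\begin{theorem}[Bierstone--Milman]\label{thm:BM}
Let $Z$ be a real analytic manifold and let $\cI_Z$ be a locally finitely generated sheaf of analytic ideals with nowhere dense zero set. One can associate to $(Z,\cI_Z)$ a proper analytic map of manifolds $\pi_Z:\wt Z\to Z$ in such a way that:\smallskip

1) over each relatively compact open set, $\pi_Z$ is a finite composition of blow-ups with smooth centers lying over the zero set of $\cI_Z$;\smallskip

2) $\pi_Z^*\cI_Z$ is locally generated by a monomial in suitable coordinates;\smallskip

3) if $\Phi:Z'\to Z$ is an analytic submersion, then the map associated to $(Z',\Phi^*\cI_Z)$ is the pull-back $Z'\times_Z\wt Z\to Z'$.
\end{theorem}

The next lemma is a standard consequence of functoriality (cf.~\cite[Chap.~3]{Ko}).

\begin{lemma}\label{lem:lift}
An analytic vector field $V$ such that $V\cI_Z\subset\cI_Z$ lifts to an analytic vector field on $\wt Z$.
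\end{lemma}

\begin{proof}
Let $\varphi(\tau,z)$ be the flow of $V$. Let $f$ be a column of local generators of $\cI_Z$, so that $Vf=Cf$ for an analytic matrix $C$. Then $f\circ\varphi=Pf$, where $P$ is the invertible analytic matrix solving $\partial_\tau P=(C\circ\varphi)P$, $P|_{\tau=0}=1$. Thus, near $\{0\}\times Z$, the submersions $\varphi$ and $(\tau,z)\mapsto z$ pull $\cI_Z$ back to the same ideal. Applying 3) to both, we get an analytic map $\wt\varphi$ from a neighborhood of $\{0\}\times\wt Z$ in $\R\times\wt Z$ to $\wt Z$, with $\pi_Z\wt\varphi(\tau,y)=\varphi(\tau,\pi_Zy)$. By density $\wt\varphi(0,y)=y$. The lift is $\partial_\tau\wt\varphi|_{\tau=0}$.
\end{proof}

\subsection{Analytic structures}
Suppose that $M$, $E$ and $\xi$ are real analytic. Taking analytic local sections in~\eqref{eq:ideal}, we get a locally finitely generated analytic ideal $\cI_Z$ on $Z=M\times\R$, which generates $\cI$. It is contained in $(t)$, and the bracket condition shows that it locally contains a power of $t$. So its zero set is $\{t=0\}$. Moreover, $t\circ\pi_Z$ divides the monomial generating $\pi_Z^*\cI_Z$. By unique factorization it is a monomial times a unit.

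Locally we can choose $c$ analytic in~\eqref{eq:bracket}, by using a frame of $TM$ made of brackets. We then have
\begin{multline}\label{eq:invariance}
\rho(v)\det\big(\rho(w_1),\dots,\rho(w_n)\big)=\operatorname{div}\rho(v)\,\det\big(\rho(w_1),\dots,\rho(w_n)\big)\\
+\sum_i\det\big(\rho(w_1),\dots,\rho(c(v,w_i)),\dots,\rho(w_n)\big).
\end{multline}
Thus $\rho(v)$ preserves $\cI_Z$. So does $t\partial_t$, since the generators~\eqref{eq:ideal} are homogeneous in $t$. By Lemma~\ref{lem:lift}, $\pi_Z$ is a monomialization.

Over an open set where $\xi$ is equiregular, $\cI_Z$ is the pull-back of an ideal on the $t$-axis. There $\pi_Z$ is an isomorphism, by 1) and 3) of Theorem~\ref{thm:BM}. An analytic diffeomorphism which preserves the sheaves of analytic sections of the $\cF^k$ preserves $\cI_Z$. It therefore lifts to $\wt Z$ and to $B$, and then to $\cG_B$ by Proposition~\ref{prop:unique}. Together with Lemma~\ref{lem:cut} and Theorem~\ref{thm:groupoid}, this proves:

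\begin{theorem}\label{thm:analytic}
Every real analytic Carnot--Carath\'eodory manifold has a differentiable tangent groupoid. It is functorial with respect to analytic isomorphisms of filtrations, and over the equiregular locus it is the groupoid of~\cite{Po,CP,EY}.
\end{theorem}

\subsection{Transverse smooth structures}
We now fix $M$, $E$ and $N$, and give $M$ and $E$ compatible real analytic structures. The map $\xi$ is only assumed to be smooth. For $\ell\geq N$, let $J^\ell$ be the analytic manifold of $\ell$-jets of bundle maps $E\to TM$ whose brackets of weight $\leq N$ span the tangent space at the base point.

These brackets depend only on the $(N-1)$-jet. So the minors of $\rho$, computed in an analytic chart and an analytic homogeneous frame of $E$, are analytic functions on $Y=J^N\times\R$. They generate an ideal $\cI_Y$. It does not depend on the chart, nor on the frame: the brackets of weight $k$ in one frame are combinations of those of weight $\leq k$ in another, with coefficients analytic on $J^N$. For a structure $\xi$ we put $\psi_\xi(x,t)=(j^N\xi(x),t)$. Then $\psi_\xi^*\cI_Y=\cI$.

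We need a more flexible version of $Y$. In a chart $U\subset\R^n$ and a frame as above, a structure is a map $X=(X_1,\dots,X_m):U\to\R^{nm}$. By a \emph{model} we mean an analytic map
\[
\Xi:U\times S\times\R^K\to\R^{nm},
\]
where $S$ is an analytic manifold. It associates to $\sigma\in S$ and $u\in C^\infty(U,\R^K)$ the system $X(x)=\Xi(x,\sigma,u(x))$. Passing to $N$-jets gives an analytic map $\Phi:Z\to Y$, where $Z$ is the open subset of $S\times J^N(U,\R^K)\times\R$ on which the bracket condition holds. We put
\[
\cI_Z=\Phi^*\cI_Y,\qquad \psi_{\sigma,u}(x,t)=(\sigma,j^Nu(x),t),
\]
so that $\Phi\circ\psi_{\sigma,u}=\psi_\xi$. Locally, $Y$ itself is the model in which $S$ is a point and $\Xi=u$.

As in the analytic case, $\pi_Z$ is an isomorphism over $\{t\neq0\}$. Near any point of $\wt Z$, both $t\circ\pi_Z$ and the generator of $\pi_Z^*\cI_Z$ are units times monomials in the same coordinates $y_1,\dots,y_k$. We stratify $\{t\circ\pi_Z=0\}$ by the number of these coordinates that vanish.

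\begin{definition}
The map $\psi=\psi_{\sigma,u}$ is transverse at $x$ if, at $(x,0)$, it is transverse to the restriction of $\pi_Z$ to each stratum.
\end{definition}

The map $\psi$ is an embedding. In coordinates $(\sigma',x,u_\gamma,t)$ on $Z$, where $|\gamma|\leq N$, its image is the zero set of the submersion
\[
R=\big(\sigma'-\sigma,\ (u_\gamma-\partial^\gamma u(x))_\gamma\big).
\]
Transversality at $x$ means that at each point of $\pi_Z^{-1}(\psi(x,0))$,
\begin{equation}\label{eq:indep}
\text{the components of $d(R\circ\pi_Z)$ and $dy_1,\dots,dy_k$ are independent,}
\end{equation}
where $y_1,\dots,y_k$ define the stratum through that point. This depends only on $\sigma$ and $j^{N+1}u(x)$. It is an open condition on $x$, because $\pi_Z$ is proper.

\begin{lemma}\label{lem:pullback}
If $\psi=\psi_{\sigma,u}$ is transverse at every point of $U$, then $\wt U=\pi_Z^{-1}(\im\psi)$ is a manifold, and $\psi^{-1}\circ\pi_Z:\wt U\to U\times\R$ is a monomialization of the system $X$.
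\end{lemma}

\begin{proof}
By~\eqref{eq:indep}, $\wt U$ is a submanifold on which $y_1,\dots,y_k$ are part of a coordinate system. The map $\psi^{-1}\circ\pi_Z$ is proper, is a diffeomorphism over $\{t\neq0\}$, and satisfies Definition~\ref{def:mono}(i).

To prove (ii), consider on $Z$ the truncated total derivatives and the fields
\[
D_i=\partial_{x_i}+\sum_{|\gamma|<N}u_{\gamma+1_i}\partial_{u_\gamma},\qquad \hat\rho(v)=\sum_i\rho(v)^iD_i ,
\]
where $1_i$ is the $i$th unit multi-index. The coefficients $\rho(v)^i$, and so the minors, involve only the $u_\gamma$ with $|\gamma|<N$. Hence the fields $\partial_{u_\gamma}$ with $|\gamma|=N$ preserve $\cI_Z$. For the same reason, $\hat\rho(v)$ computes the derivative of a minor along $\rho(v)$ from the $N$-jet of $u$. The functions $\operatorname{div}\rho(v)$ and $c$ in~\eqref{eq:invariance} are locally analytic functions of $(\sigma,j^Nu,t)$. Therefore~\eqref{eq:invariance} holds on $Z$ with $\hat\rho(v)$ on the left-hand side, and $\hat\rho(v)$ preserves $\cI_Z$. By Lemma~\ref{lem:lift}, all these fields lift to $\wt Z$, and so does $t\partial_t$.

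Along the image of $\psi$ we have
\[
d\psi(\rho(v))=\hat\rho(v)+\sum_{|\gamma|=N}\big(\rho(v)\partial^\gamma u\big)(x,t)\cdot\partial_{u_\gamma},\qquad d\psi(t\partial_t)=t\partial_t .
\]
The right-hand sides are smooth vector fields on $Z$ which lift smoothly to $\wt Z$. The lifts are tangent to $\wt U$ over $\{t\neq0\}$, hence everywhere by density.
\end{proof}

\begin{definition}
A structure $\xi$ is tame at $p\in M$ if, in some analytic chart centered at $p$ and some analytic frame, it has the form $\Xi(x,\sigma,u(x))$ near $p$, where:\smallskip

(i) $\Xi$ is a model for which $\Phi$ is a submersion on $\{x\neq0\}$;\smallskip

(ii) $\psi_{\sigma,u}$ is transverse at $0$.
\end{definition}

\begin{lemma}\label{lem:glue}
A structure which is tame at every point has a monomialization.
\end{lemma}

\begin{proof}
Let $\Gamma\subset M$ be the closed set of points at which $\psi_\xi$ is not transverse, with respect to $\pi_Y$. By Lemma~\ref{lem:pullback}, $\pi_Y^{-1}(\im\psi_\xi)$ gives a monomialization over $M\setminus\Gamma$.

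Let $p\in M$. The map $\psi=\psi_{\sigma,u}$ given by tameness is transverse on a ball $U_p$ around $p$, and yields a monomialization over $U_p$. On $\{x\neq0\}$ we have $\wt Z=Z\times_Y\wt Y$ by Theorem~\ref{thm:BM}, and the strata of $\wt Z$ are the preimages of those of $\wt Y$. As $\Phi$ is a submersion there and $\psi_\xi=\Phi\circ\psi$, the map $\psi_\xi$ is transverse on $U_p\setminus\{p\}$. Moreover, over $U_p\setminus\{p\}$ both monomializations are the fiber product of $\psi_\xi$ and $\pi_Y$.

It follows that $\Gamma$ is discrete. We take the balls $U_p$, $p\in\Gamma$, pairwise disjoint, and glue their monomializations to the one over $M\setminus\Gamma$.
\end{proof}

\subsection{The codimension of the exceptional set}
Let $\cJ^\ell$ be the fiber of $J^\ell$ at the origin of a chart. We regard it as an open set in the space of polynomial maps $\R^n\to\R^{nm}$ of degree $\leq\ell$.

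We use the basic properties of subanalytic sets~\cite{BM1}, and the uniformization theorem~\cite[Thm.~0.1]{BM1}: a closed subanalytic subset of an analytic manifold is the image of an analytic manifold of the same dimension under a proper analytic map.

\begin{proposition}\label{prop:codim}
For every $k\geq0$ there are $\ell\geq N$ and a closed subanalytic set $\Sigma_k\subset\cJ^\ell$ of codimension $\geq k$, such that every smooth system $X$ with $j^\ell X(0)\in\cJ^\ell\setminus\Sigma_k$ is tame at $0$.
\end{proposition}

\begin{proof}
For $k=0$ take $\Sigma_0=\cJ^N$. Suppose that $\Sigma_k\subset\cJ^\ell$ has been found. We may assume that it is not empty. Let $\sigma\mapsto P_\sigma$ be a proper analytic map from a manifold $S$ onto $\Sigma_k$, with $\dim S=\dim\Sigma_k$. Consider the model
\[
\Xi(x,\sigma,u)=P_\sigma(x)+\sum_{|\alpha|=\ell+1}x^\alpha u_\alpha,\qquad u=(u_\alpha),\quad u_\alpha\in\R^{nm}.
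\]
Since $\ell\geq N$, the set $Z$ contains all points with $x=0$. At a point $x\neq0$ some $x^\alpha$ does not vanish, and multiplication by it is invertible on $N$-jets at $x$. So $\Phi$ is a submersion on $\{x\neq0\}$.

Let $\cU$ be the space of polynomial maps $u$ of degree $\leq N+1$. Let $C\subset S\times\cU$ be the set of $(\sigma,u)$ such that $\psi_{\sigma,u}$ is not transverse at $0$. We claim that $C$ is closed, subanalytic and of measure zero.

Consider the triples $(\sigma,u,y)$ such that $\pi_Z(y)=\psi_{\sigma,u}(0,0)$ and~\eqref{eq:indep} fails at $y$. Locally, the failure of~\eqref{eq:indep} is the union, over the subsets $I\subset\{1,\dots,k\}$, of the analytic conditions that $y_i=0$ for $i\in I$ and that $d(R\circ\pi_Z)$ and the $dy_i$, $i\in I$, are dependent. So these triples form a closed analytic set. Its projection to $S\times\cU$ is proper and has image $C$. Thus $C$ is closed and subanalytic. Next, the map $(\sigma,u,x,t)\mapsto\psi_{\sigma,u}(x,t)$ is a submersion into $Z$. By the parametric transversality theorem, for almost every $(\sigma,u)$ the map $\psi_{\sigma,u}$ is transverse to the restriction of $\pi_Z$ to each stratum. This proves the claim.

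Put $\ell'=\ell+N+2$. Let $\cP$ be the space of polynomial systems all of whose terms have degree between $\ell+1$ and $\ell'$, so that $\cJ^{\ell'}=\cJ^\ell\times\cP$. The linear map $u\mapsto\sum x^\alpha u_\alpha$ sends $\cU$ onto $\cP$. By Fubini's theorem it has an affine right inverse $\kappa:\cP\to\cU$ for which
\[
C'=\{(\sigma,Q)\in S\times\cP:(\sigma,\kappa Q)\in C\}
\]
has measure zero. This set is closed and subanalytic, so $\dim C'<\dim\Sigma_k+\dim\cP$. We define
\[
\Sigma_{k+1}=\{P_\sigma+Q:(\sigma,Q)\in C'\}\subset\cJ^{\ell'}.
\]
It is the image of $C'$ under a proper analytic map. Hence it is closed, subanalytic and of codimension $\geq k+1$.

Suppose now that $j^{\ell'}X(0)=P+Q\notin\Sigma_{k+1}$, with $P\in\cJ^\ell$ and $Q\in\cP$. If $P\notin\Sigma_k$, then $X$ is tame at $0$ by induction. Otherwise $P=P_\sigma$ for some $\sigma$, and $(\sigma,Q)\notin C'$. The difference $X-P-Q$ vanishes to order $\ell+N+3$ at $0$. By Taylor's formula it equals $\sum_{|\alpha|=\ell+1}x^\alpha u'_\alpha$, where $u'$ is smooth and vanishes to order $N+2$. Then $X=\Xi(x,\sigma,u(x))$ with $u=\kappa Q+u'$. Since $u$ and $\kappa Q$ have the same $(N+1)$-jet at $0$, the map $\psi_{\sigma,u}$ is transverse at $0$.
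\end{proof}

Take a locally finite cover of $M$ by closed balls $K_i$, each contained in an analytic chart with an analytic frame of $E$. Translations identify $J^\ell|_{K_i}$ with $K_i\times\cJ^\ell$. The union $\Sigma$ of the sets $K_i\times\Sigma_k$ is closed, subanalytic and of codimension $\geq k$ in $J^\ell$. A structure whose $\ell$-jet avoids $\Sigma$ is tame at every point.

Let $\Lambda$ be a manifold of parameters and take $k>n+\dim\Lambda$. The smooth families $(\xi_\lambda)_{\lambda\in\Lambda}$ whose jets avoid $\Sigma$ form an open set in the Whitney topology, because $\Sigma$ is closed. This set is dense by Thom's transversality theorem. Combining this with Lemmas~\ref{lem:glue} and~\ref{lem:cut} and Theorem~\ref{thm:groupoid}, we arrive at:

\begin{theorem}\label{thm:generic}
Fix $M$, $E$ and the depth $N$.\smallskip

1) For every $k$ there are $\ell$ and a closed subanalytic set $\Sigma\subset J^\ell$ of codimension $\geq k$, such that every smooth Carnot--Carath\'eodory structure whose $\ell$-jet avoids $\Sigma$ has a differentiable tangent groupoid.\smallskip

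2) For every manifold $\Lambda$, there is an open dense set of smooth families of structures parametrized by $\Lambda$, all of whose members have a differentiable tangent groupoid.
\end{theorem}

Injectivity of $\xi$ is an open condition. So the theorem applies in particular to bracket generating distributions of any given rank.

\section{The obstruction in the smooth case}\label{sec:obstruction}

In this section we show that the exceptional set in Theorem~\ref{thm:generic} cannot be removed, and we find the regularity needed for Theorem~\ref{thm:analytic}.

\subsection{A plane field with no tangent groupoid}
Let $g\geq0$ be a smooth function on $\R$ which vanishes at the points of a sequence $y_j\downarrow0$, but does not vanish identically on any interval $[0,y_j]$. An example is $g(y)=e^{-1/y^2}\sin^2(1/y)$. On $\R^3$ let $H$ be the plane field spanned by
\begin{equation}\label{eq:example}
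X_1=\partial_x,\qquad X_2=\partial_y+\big(\tfrac13x^3+xg(y)\big)\partial_z .
\end{equation}
We take $E=E_1=H$. This is the filtration of the Carnot--Carath\'eodory metric. It differs from the two-step filtration $H\subset TM$ of~\cite{Po} at the points where $H$ is not contact.

\begin{theorem}\label{thm:counter}
The plane field~\eqref{eq:example} is bracket generating of depth $4$, and it has no differentiable tangent groupoid.
\end{theorem}

\begin{proof}
Put $f=x^2+g(y)$. We have $[X_1,X_2]=f\partial_z$. The brackets of length $3$ are spanned by $x\partial_z$ and $g'\partial_z$, and those of length $4$ by $\partial_z$ and $g''\partial_z$. Thus the depth is $4$. Up to constant factors, the nonzero minors of $\rho$ are
\[
t^4f,\qquad t^5x,\qquad t^5g',\qquad t^6,\qquad t^6g''.
\]
Suppose that $B$ is a resolution. The function
\[
\theta=\frac{t^4}{f^2+t^2x^2+t^2(g')^2+t^4+t^4(g'')^2}
\]
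is a continuous function of the point of projective space defined by these minors. So it extends continuously to $B$. If $b\in\partial B$ and $\theta(b)>0$, then $f(\beta(b))=0$, and so $g$ vanishes at the $y$-coordinate of $\beta(b)$.

As $g\geq0$ we have $g'(y_j)=0$. Therefore $\theta=(1+g''(y_j)^2)^{-1}$ on the half-line $\{(0,y_j,0)\}\times(0,\infty)$. By properness there is $b_j\in\partial B$ over $(0,y_j,0)$ at which $\theta$ has this value. By properness again, a subsequence of $(b_j)$ converges to a point $b\in\partial B$ over the origin, with $\theta(b)=(1+g''(0)^2)^{-1}>0$.

The boundary of a manifold with corners is locally connected. So $b$ has a connected neighborhood in $\partial B$ on which $\theta>0$. This neighborhood contains some $b_j$. Its projection to the $y$-axis is then an interval containing $[0,y_j]$, on which $g$ vanishes. This contradicts the choice of $g$. Hence there is no resolution, and by Theorem~\ref{thm:groupoid} no differentiable tangent groupoid.
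\end{proof}

\begin{remark}
The obstruction is local and topological. The proof shows that no topological manifold with boundary, proper over $M\times[0,\infty)$ and with interior $M\times(0,\infty)$, carries a continuous extension of $\fh$. Thus nothing is gained by lowering the differentiability required in Definition~\ref{def:tangent}.
\end{remark}

\subsection{Denjoy--Carleman classes}
Let $(L_j)$ be a sequence such that $L_0=1$, the sequence $L_j/j!$ is nondecreasing and logarithmically convex, and $L_{j+1}\leq C^{j+1}L_j$ for some $C$. Let $\cC$ be the class of smooth functions which locally satisfy estimates $|\partial^\alpha f|\leq C_1C_2^{|\alpha|}L_{|\alpha|}$. This class is closed under differentiation, composition and inversion, and flows of vector fields of class $\cC$ are of class $\cC$~\cite{Km}. It is quasianalytic exactly when $\sum L_{j-1}/L_j=\infty$.

When $\cC$ is quasianalytic, the principalization algorithm of~\cite[Thm.~1.10]{BM2} applies to locally finitely generated ideals of class $\cC$, by~\cite{BM3}. It gives a map with properties 1) and 2) of Theorem~\ref{thm:BM}. Its successive centers are the maximum loci of a local invariant, which is preserved by local isomorphisms respecting the ideal and the earlier exceptional divisors~\cite[\S1]{BM2}. In particular, the maps obtained over relatively compact open sets glue together.

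\begin{theorem}\label{thm:DC}
Every Carnot--Carath\'eodory structure of class $\cC$ has a differentiable tangent groupoid if, and only if, $\cC$ is quasianalytic.
\end{theorem}

\begin{proof}
Suppose that $\cC$ is quasianalytic, and let $\pi$ be the principalization of the ideal of class $\cC$ generated by the minors of $\rho$. By~\eqref{eq:invariance} and the matrix equation in the proof of Lemma~\ref{lem:lift}, the flows of $\rho(v)$ and $t\partial_t$ preserve this ideal. They therefore preserve the first center. The vector fields are thus tangent to it and lift to the blow-up, where their flows preserve the transformed ideal and the exceptional divisor. By induction they lift through the whole sequence of blow-ups.

The function $t\circ\pi$ divides a monomial, so its Taylor series is a monomial times a unit. In a quasianalytic class, a germ whose Taylor series is divisible by a coordinate is itself divisible by that coordinate. Hence $t\circ\pi$ is a monomial times a unit. So $\pi$ is a monomialization, and Lemma~\ref{lem:cut} and Theorem~\ref{thm:groupoid} apply.

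Suppose now that $\cC$ is not quasianalytic. Given $\epsilon>0$, put $a_0=\epsilon$ and $a_j=\min(\epsilon,L_{j-1}/L_j)$ for $j\geq1$. This sequence is nonincreasing, and $\sum a_j\to0$ as $\epsilon\to0$. By~\cite[Thm.~1.3.5]{Ho} there is a nonzero smooth function $\chi\geq0$, supported in $[0,\sum a_j]$, with $|\chi^{(j)}|\leq2^j/(a_0\cdots a_j)$. Only finitely many $a_j$ differ from $L_{j-1}/L_j$, so $|\chi^{(j)}|\leq C_\epsilon2^jL_j$. After translation and multiplication by constants, we get nonzero functions $\chi_i\geq0$, supported in $(\frac1{i+1},\frac1i)$, with $|\chi_i^{(j)}|\leq2^jL_j$. Then $g=\sum2^{-i}\chi_i$ is of class $\cC$, and Theorem~\ref{thm:counter} applies to it with $y_j=1/j$.
\end{proof}

\end{document}
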